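# Dahlberg's bilinear estimate: systems without solvability, and a characterization of $A_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Dahlberg's bilinear estimate in every $L^p$, with no solvability hypothesis, for a class of complex elliptic systems that contains all $t$-independent systems and many $t$-dependent ones. For real equations with arbitrary bounded measurable coefficients in a chord-arc domain, we show that the estimate holds if and only if elliptic measure is $A_\infty$. As an application, an $L^1$ Carleson condition on $\partial_tA$ alone implies $A_\infty$ in $\mathbb R^{n+1}_+$, $n\ge2$.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^{n+1}$ is a *one-sided chord-arc domain with unbounded boundary*. This means that $\Omega$ satisfies the interior corkscrew and Harnack chain conditions, and that $\sigma=\mathcal H^n|_{\partial\Omega}$ gives measure $\approx r^n$ to each surface ball $\Delta(x,r)=B(x,r)\cap\partial\Omega$. We call $\Omega$ *chord-arc* if it also has exterior corkscrews. The half-space $\mathbb R^{n+1}_+=\{(t,x):t>0\}$ and Lipschitz graph domains are chord-arc.

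Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Gamma(x)=\{X\in\Omega:|X-x|<\kappa\delta(X)\}$, with $\kappa$ large in terms of the geometric constants. Put
$$SF(x)=\Big(\int_{\Gamma(x)}|\nabla F|^2\delta^{1-n}\Big)^{1/2},\qquad NF(x)=\sup_{X\in\Gamma(x)}\frac1{|B_X|}\int_{B_X}|F|,$$
where $B_X=B(X,\delta(X)/2)$. Up to constants, the $L^q(\sigma)$ norms of these functions do not depend on $\kappa$, and $\|NF\|_q$ is at most the norm of the usual nontangential maximal function. Dot products are bilinear. Write
$$\|v\|_{*,q}=\|Sv\|_q+\|Nv\|_q,\qquad \mathcal I(U,v)=\lim_{\varepsilon\to0,\ R\to\infty}\int_{\{\varepsilon<\delta<R\}}\nabla U\cdot v .$$

### Known results

For solutions of $LU=-\operatorname{div}A\nabla U=0$ with boundary values $f$, the estimate
$$|\mathcal I(U,v)|\le C\|f\|_2\|v\|_{*,2}\tag{1.1}$$
is known in the following cases.

- Dahlberg [D]: the Laplacian in Lipschitz graph domains. See [Au] for variants by Li–McIntosh–Semmes and Mitrea, and for $L^p$ versions by Varopoulos.
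- Hofmann [H]: small complex $t$-independent perturbations of real symmetric $t$-independent matrices. He also remarks that Dahlberg's method seems confined to coefficients with a Carleson condition on their gradient.
- Auscher [Au, Theorem 3.1]: $t$-independent systems whose $L^2$ Dirichlet problem is well posed.
- Shen [Sh]: symmetric systems with Hölder coefficients in bounded Lipschitz domains.

Applications to Dirichlet-to-Neumann maps are in [Sh, HZ]. For $t$-independent systems in $L^2$, the semigroup representation of [AA] can replace well-posedness in Auscher's proof, with $\|SU\|_2$ in place of $\|f\|_2$. We do not claim that special case as new.

### New results

We say that $L$ has **property (B)** if, for all weak solutions $U\in W^{1,2}_{\rm loc}(\Omega)$ and all fields $v\in W^{1,2}_{\rm loc}(\Omega)$ for which the right side is finite, $\mathcal I(U,v)$ exists and
$$|\mathcal I(U,v)|\le C\int_{\partial\Omega}SU\,(Sv+Nv)\,d\sigma.\tag{B}$$
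By Hölder's inequality, (B) gives $|\mathcal I(U,v)|\le C\|SU\|_p\|v\|_{*,p'}$ for all $1\le p\le\infty$, as well as the analogous estimates with arbitrary weights.

Call $M\in L^\infty(\mathbb R^n;\mathcal L(\mathbb C^{(1+n)m}))$ *admissible* (with constant $\Lambda$) if $\|M\|_\infty\le\Lambda$ and
$$\operatorname{Re}\int Mf\cdot\bar f\ge\Lambda^{-1}\|f\|_2^2\quad\text{for all } f\in\mathcal H:=\{(f_0,f_\parallel)\in L^2:\operatorname{curl}_xf_\parallel=0\}.$$
This is the ellipticity condition of [Au]. For a dyadic cube $Q\subset\mathbb R^n$ let $I_Q=(\ell(Q),2\ell(Q))\times Q$.

**Theorem 1.** *Let $n,m\ge1$ and $A\in L^\infty(\mathbb R^{n+1}_+;\mathcal L(\mathbb C^{(1+n)m}))$. Suppose there are admissible matrices $A_k(x)$, $k\in\mathbb Z$, with a common constant $\Lambda$, such that the numbers*
$$\varrho_Q=\|A-A_k\|_{L^\infty(I_Q)},\qquad \gamma_Q=\|A_k-A_{k+1}\|_{L^\infty(Q)}\qquad(\ell(Q)=2^k)$$
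*satisfy*
$$\sum_{Q\subset R}(\varrho_Q^2+\gamma_Q)|Q|\le C_0|R|\quad\text{for all dyadic }R.\tag{H}$$
*Then $L$ has property (B), with $C=C(n,m,\Lambda,C_0)$.*

No smallness and no solvability are assumed. Condition (H) holds in each of the following cases:

1. $A$ is $t$-independent and admissible.
2. $A$ is a Carleson perturbation of such a matrix in the sense of [FKP], with any finite norm.
3. The slices $A(t,\cdot)$ are uniformly admissible, and
$$\|\partial_tA\|_{L^\infty(B_X)}\,dX\ \text{ is a Carleson measure.}\tag{1.2}$$

In case 3 take $A_k=A(2^k,\cdot)$, so that $\varrho_Q,\gamma_Q\le\ell(Q)\|\partial_tA\|_{L^\infty(I_Q)}$. Auscher's theorem follows from case 1 with $p=2$, since well-posedness gives $\|SU\|_2\approx\|f\|_2$ [Au, Theorem 2.3].

In the remaining statements $n\ge2$, $m=1$, and $A$ is real, bounded, measurable and uniformly elliptic. No symmetry or regularity is assumed. Let $\omega$ be elliptic measure and $u_f$ the solution with data $f\in C_c(\partial\Omega)$. *Smooth data* are restrictions of functions in $C_c^\infty(\mathbb R^{n+1})$.

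**Theorem 2.** *If $\Omega$ is chord-arc, the following are equivalent.*

(a) $\omega\in A_\infty(\sigma)$.

(b) *$L$ has property (B).*

(c) *For some $p\in[\frac n{n-1},\infty)$, for instance $p=2$,*
$$|\mathcal I(u_f,v)|\le C\|u_f\|_{*,p}\|v\|_{*,p'}$$
*for all smooth data $f$ and all $v\in W^{1,2}(\Omega)$ with bounded support.*

*The implication (a)$\Rightarrow$(b) does not need exterior corkscrews.*

We also determine exactly when the Hofmann–Auscher form (1.1) holds. As usual, $(D)_p$ means that $\|Nu_f\|_p\lesssim\|f\|_p$ for $f\in C_c(\partial\Omega)$.

**Corollary 3.** *Let $\Omega$ be chord-arc and $1<p<\infty$. Then $|\mathcal I(u_f,v)|\le C\|f\|_p\|v\|_{*,p'}$ holds for all smooth data $f$ and all $v$ with $\|v\|_{*,p'}<\infty$ if and only if $(D)_p$ holds.*

It is known that $A_\infty$ implies two-sided comparisons of $S$ and $N$ [DJK]. It is also known that *upper* bounds for $S$, in the form of Carleson measure estimates, imply $A_\infty$ [KKPT, CHMT]. We show that a *lower* bound suffices too.

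**Theorem 4.** *Let $\Omega$ be one-sided chord-arc. If for some $p\in[\frac n{n-1},\infty)$ we have $\|f\|_p\le C\|Su_f\|_p$ for all smooth data, then $\omega\in A_\infty(\sigma)$.*

Theorems 1 and 2 immediately give a solvability result.

**Corollary 5.** *If $A$ is real and uniformly elliptic on $\mathbb R^{n+1}_+$, $n\ge2$, and satisfies (H), then $\omega\in A_\infty$. In particular, (1.2) implies $(D)_p$ for some $p<\infty$.*

Ulmer [U1, U2] obtained $A_\infty$ from an $L^1$ Carleson condition on $\partial_tA$ in the half-plane, and from a mixed $L^1$–$L^\infty$ condition in higher dimensions. For $t$-independent $A$, Corollary 5 is the $A_\infty$ theorem of [HKMP], which our proof does not use.

To my knowledge these five statements are new, apart from the special cases credited above. I do not know whether the restriction $p\ge n/(n-1)$ in Theorems 2(c) and 4 can be removed.

## 2. Reduction to sequences

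Let $\mathbb D=\bigsqcup_k\mathbb D_k$ be a dyadic system on $\partial\Omega$ [Ch], with $\ell(Q)=2^k$ for $Q\in\mathbb D_k$. In the half-space we use the standard cubes. Each $Q$ has a centre $x_Q$ with $\Delta(x_Q,c\ell(Q))\subset Q\subset\Delta(x_Q,C\ell(Q))$. The cubes have thin boundaries: for some $\eta>0$,
$$\sigma\{x\in Q:\operatorname{dist}(x,\partial\Omega\setminus Q)\le s\ell(Q)\}\lesssim s^\eta\sigma(Q).$$

Fix a corkscrew point $X_Q$ for each $Q$. For a function $F$ on $\Omega$, let $F_Q$ be its mean over $B_{X_Q}$. For a large constant $K$ put
$$W_Q=\{X\in\Omega:|X-x_Q|<K\ell(Q),\ \delta(X)>\ell(Q)/K\}.$$
Write $Q'\sim Q$ if $K^{-1}\le\ell(Q')/\ell(Q)\le K$ and $\operatorname{dist}(Q,Q')\le K\ell(Q)$. For a function $F$ and a sequence $c=(c_Q)$ define
$$a_Q(F)=\Big(\ell(Q)^{1-n}\int_{W_Q}|\nabla F|^2\Big)^{1/2},\qquad o_Q(c)=\max_{Q'\sim Q}|c_{Q'}-c_Q|.$$
**The value of $K$ on the right of an inequality may be larger than on the left.** It is enlarged only finitely many times.

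Poincaré's inequality along Harnack chains gives
$$\ell(Q)^{-(n+1)/2}\|F-F_Q\|_{L^2(W_Q)}+\max_{Q'\sim Q}|F_{Q'}-F_Q|\lesssim a_Q(F).\tag{2.1}$$
Group a Whitney partition of unity into functions $0\le\varphi_Q\in C_c^\infty(W_Q)$ with $\sum\varphi_Q=1$ and $|\nabla\varphi_Q|\lesssim1/\ell(Q)$. Put $\mathcal Ec=\sum c_Q\varphi_Q$. Then
$$|\mathcal Ec-c_Q|+\ell(Q)|\nabla\mathcal Ec|\lesssim o_Q(c)\quad\text{on }W_Q.\tag{2.2}$$

A nonnegative sequence $\beta$ is *Carleson* if $\sum_{Q\subset R}\beta_Q^2\sigma(Q)\lesssim\sigma(R)$ for all $R$. Such a sequence is bounded. The dyadic form of tent space duality [CMS] states that, for $s_Q\ge0$,
$$\sum_Qs_Q\beta_Q\sigma(Q)\lesssim\int\Big(\sum_Qs_Q^21_Q\Big)^{1/2}d\sigma.\tag{2.3}$$

**Lemma 2.1.** *Let $U\in W^{1,2}_{\rm loc}(\Omega)$ and let $\beta$ be Carleson. Suppose that each scalar entry $\partial U$ of $\nabla U$ satisfies*
$$\Big|\int_\Omega\partial U\,\mathcal Ec\Big|\lesssim\Sigma(c):=\sum_Q\sigma(Q)a_Q(U)\big(o_Q(c)+\beta_Q|c_Q|\big)\tag{2.4}$$
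*for all finitely supported scalar sequences $c$. Then (B) holds for $U$.*

*Proof.* We treat one component of $v$ at a time. Let $J<\infty$ be the integral in (B). Put $c_Q=v_Q$ and $m_Q=\max_{Q'\sim Q}|c_{Q'}|$. For large $\kappa$ we have $m_Q\le Nv$ on $Q$, and $\sum_Qa_Q(F)^21_Q\lesssim(SF)^2$ for every $F$. By (2.1), (2.2), Cauchy–Schwarz, and (2.3) with $s_Q=a_Q(U)|c_Q|$,
$$\int_\Omega|\nabla U||v-\mathcal Ec|+\Sigma(c)\lesssim J .$$

It remains to treat $\mathcal Ec$. Set
$$r_k=\sum_{|k'-k|\le C}\ \sum_{Q\in\mathbb D_{k'}}\sigma(Q)a_Q(U)m_Q .$$
Then $r_k\lesssim J$, and $r_k\to0$ as $|k|\to\infty$ by dominated convergence.

Let $c^{i,j}$ be the restriction of $c$ to the generations $i\le k\le j$. Since each $r_k$ is finite, (2.4) extends to $c^{i,j}$ by dominated convergence. Except within boundedly many generations of $i$ and $j$, the number $o_Q(c^{i,j})$ equals $o_Q(c)$ or $0$. If $\varepsilon\approx2^i$ and $R\approx2^j$, then $1_{\{\varepsilon<\delta<R\}}\mathcal Ec-\mathcal Ec^{i,j}$ is supported where $\delta\approx2^i$ or $\delta\approx2^j$. Hence
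$$\Big|\int_{\{\varepsilon<\delta<R\}}\partial U\,\mathcal Ec\Big|\lesssim r_i+r_j+\sum_{k=i}^j\sum_{Q\in\mathbb D_k}\sigma(Q)a_Q(U)\big(o_Q(c)+\beta_Q|c_Q|\big).$$
The right side is $\lesssim J$. It tends to $0$ when $i,j\to-\infty$ or $i,j\to+\infty$, so the limit defining $\mathcal I$ exists. ∎

## 3. Systems: proof of Theorem 1

We write each constant vector as a field annihilating gradients of solutions plus a Carleson remainder. We do this first for $t$-independent matrices, and then glue the scales together.

In the normal/tangential splitting put
$$\overline M=\begin{bmatrix}M_{00}&M_{0\parallel}\\0&I\end{bmatrix},\quad \underline M=\begin{bmatrix}I&0\\M_{\parallel0}&M_{\parallel\parallel}\end{bmatrix},\quad D=\begin{bmatrix}0&\operatorname{div}_x\\-\nabla_x&0\end{bmatrix}.$$
As in [Au], the bar on a matrix is not conjugation. Let $\mathcal D_M=\overline M^{\,T}\partial_t-\underline M^TD$. For a test field $\Phi$,
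$$\nabla U\cdot\mathcal D_A\Phi=A\nabla U\cdot\nabla\Phi_0+\big(\nabla_xU\cdot\partial_t\Phi_\parallel-\partial_tU\cdot\operatorname{div}_x\Phi_\parallel\big).$$
The bracket integrates to zero. So if $LU=0$,
$$\iint\nabla U\cdot\mathcal D_A\Phi=0.\tag{3.1}$$
By mollification, (3.1) holds whenever $\Phi$ has compact support in $\mathbb R^{n+1}_+$ and $\Phi,\partial_t\Phi,D\Phi\in L^2$.

### 3.1. Quoted facts

Let $M$ be admissible. Then $\overline M$ is invertible in $L^\infty$, and $B=\underline M\,\overline M^{-1}$ is strictly accretive on $\mathcal H$, which is the closure of the range of $D$ [AAM1]. So is $B^T$, because $\mathcal H$ is invariant under conjugation. Put
$$T=B^TD,\qquad R_s=(I+isT)^{-1},\qquad P_t=(I+t^2T^2)^{-1},\qquad\Theta_t=tTP_t .$$
Both $P_t$ and $\Theta_t$ are linear combinations of $R_{\pm t}$. We use two results from [AAM2] (see also [AKM]), whose constants depend only on $n,m,\Lambda$ and $N$.

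- *Quadratic estimate:* $\int_0^\infty\|\Theta_tf\|_2^2\,dt/t\lesssim\|f\|_2^2$.
- *Off-diagonal bounds:* for real $s\neq0$, all $N$ and all Borel sets $E,F$,
$$\|1_ER_s(1_Ff)\|_2\le C_N(1+\operatorname{dist}(E,F)/|s|)^{-N}\|f\|_2.$$

The operators $sDR_s$ also have off-diagonal bounds. Indeed, for a Lipschitz cutoff $\chi$, accretivity gives
$$\|sD(\chi R_sf)\|_2\lesssim\|sT(\chi R_sf)\|_2\lesssim\|\chi(I-R_s)f\|_2+|s|\,\||\nabla\chi|R_sf\|_2 .$$
Off-diagonal bounds are preserved by composition and by bounded multipliers. By summing over annuli, operators with such bounds extend to functions whose local $L^2$ norms grow polynomially.

### 3.2. Correctors

Write $\widehat Q=(0,2\ell(Q))\times Q$ and $\|F\|_E^2=\iint_E|F|^2\,dt\,dx/t$. Put
$$[H]_Q=\big\|(1+\operatorname{dist}(\cdot,Q)/\ell(Q))^{-2n-1}H\big\|_\infty .$$
Note that $[H]_Q\le[H]_P$ if $Q\subset P$. Fix a coordinate vector $e\in\mathbb C^{(1+n)m}$.

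**Lemma 3.1.** *To each admissible $M$ one can assign fields $Y^M,Z^M$ with $\mathcal D_MY^M+Z^M=e$, in such a way that for all $Q$ and all admissible $M,M'$,*
$$\|Y^M/t\|_{I_Q}+\|\partial_tY^M\|_{I_Q}+\|DY^M\|_{I_Q}+\|Z^M\|_{\widehat Q}\lesssim|Q|^{1/2},\tag{3.2}$$
$$\|(Y^M-Y^{M'})/t\|_{I_Q}+\|Z^M-Z^{M'}\|_{\widehat Q}\lesssim[M-M']_Q\,|Q|^{1/2}.\tag{3.3}$$

*Proof.* Let $b=(\overline M^{\,T})^{-1}e\in L^\infty$ and define
$$Y^M=t(P_t-\Theta_t)b,\qquad Z^M=\overline M^{\,T}(I+2P_t+2\Theta_t)\Theta_tb .$$
We have $t\partial_tP_t=-2\Theta_t^2$, $\ t\partial_t\Theta_t=(2P_t-I)\Theta_t$ and $tT\Theta_t=I-P_t$. Therefore
$$\partial_tY^M=(P_t-2\Theta_t^2-2P_t\Theta_t)b,\qquad TY^M=(\Theta_t-I+P_t)b .$$
These identities hold for compactly supported truncations of $b$. They pass to the limit in $L^2_{\rm loc}$ by the off-diagonal bounds. Since $\mathcal D_M=\overline M^{\,T}(\partial_t-T)$, they give $\mathcal D_MY^M+Z^M=e$.

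The first three terms of (3.2) are controlled by the off-diagonal bounds. For the fourth we argue as for the principal part in [Au]. The quadratic estimate controls the contribution of $b1_{3Q}$. By the off-diagonal bounds, the rest of $b$ contributes $O((t/\ell(Q))|Q|^{1/2})$ in $L^2(Q)$ at height $t$.

For (3.3), regard $J(M)=(t^{-1}Y^M|_{I_Q},Z^M|_{\widehat Q})$ as a vector in a Hilbert space. Put $\epsilon=[M'-M]_Q$ and $H=(M'-M)1_{3Q}$, so that $\|H\|_\infty\lesssim\epsilon$. For complex $|z|<c/\epsilon$, the matrix $M+zH$ is admissible with constant $2\Lambda$. By (3.2) we may assume $0<\epsilon<c/2$. The resolvent identity
$$R_s'-R_s=-R_s'\,(B'-B)^T\,isDR_s\tag{3.4}$$
shows that the resolvents for $M+zH$ are holomorphic in $z$. Thus $J(M+zH)$ is holomorphic when tested against bounded functions with compact support in $\mathbb R^{n+1}_+$. It is bounded by (3.2), so it is holomorphic. With $M''=M+H$, Cauchy's estimate gives
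$$\|J(M'')-J(M)\|\lesssim\epsilon|Q|^{1/2}.$$

Finally, $M'-M''$ vanishes on $3Q$, so
$$|M'-M''|(x)\lesssim\epsilon\,(t/\ell(Q))^{2n+1}(\operatorname{dist}(x,Q)/t)^{2n+1}.$$
By (3.4), each component of $J(M')-J(M'')$ at height $t$ is a finite sum of terms $\mathcal S_1(g\,\mathcal S_2b_1)$. Here $\mathcal S_1,\mathcal S_2$ have off-diagonal bounds at scale $t$, $\ |b_1|\lesssim1$, and $|g|\lesssim|M'-M''|$. The $L^2$ averages of $\mathcal S_2b_1$ on balls of radius $t$ are bounded. Hence, for $t\le2\ell(Q)$, each term has $L^2(Q)$ norm $\lesssim\epsilon(t/\ell(Q))^{2n+1}|Q|^{1/2}$. Integrating in $t$ proves (3.3). ∎

### 3.3. Letting the matrix vary with the scale

For $Q\in\mathbb D_k$ write $A_Q=A_k$ and $\tilde\gamma_Q=[A_k-A_{k+1}]_Q$. We have
$$\tilde\gamma_Q\lesssim\sum_{l\in\mathbb Z^n}(1+|l|)^{-2n-1}\gamma_{Q+\ell(Q)l},\qquad\sum_{Q\subset R}\gamma_{Q+\ell(Q)l}|Q|\lesssim(1+|l|)^n|R|.$$
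Consequently
$$\sum_{Q\subset R}\tilde\gamma_Q|Q|\lesssim|R|.\tag{3.5}$$
Put $z_Q(M)=\|Z^M\|_{I_Q}$. The next proof is a chaining argument of Kolmogorov–Dudley type.

**Lemma 3.2.** *For every dyadic $R$, $\ \sum_{Q\subset R}z_Q(A_Q)^2\lesssim|R|$.*

*Proof.* The boxes $I_Q$, $Q\subset P$, tile $\widehat P$. So Lemma 3.1 gives
$$\sum_{Q\subset P}z_Q(M)^2\lesssim|P|,\qquad\sum_{Q\subset P}|z_Q(M)-z_Q(M')|^2\lesssim[M-M']_P^2|P|.\tag{3.6}$$
For $Q\subset R$ let $\tau(Q)=\sum_{Q\subset P\subsetneq R}\tilde\gamma_P$. By monotonicity of $[\cdot]_Q$,
$$[A_Q-A_P]_Q\le\tau(Q)-\tau(P)\qquad(Q\subset P\subset R).$$
For $j\ge0$ let $\pi_jQ$ be the largest $P$ with $Q\subset P\subset R$ and $\lfloor2^j\tau(P)\rfloor=\lfloor2^j\tau(Q)\rfloor$. Then $\pi_j\pi_{j+1}=\pi_j$ and $[A_Q-A_{\pi_jQ}]_Q\le2^{-j}$. In particular $z_Q(A_{\pi_jQ})\to z_Q(A_Q)$ as $j\to\infty$.

Let $\mathcal P_j$ be the range of $\pi_j$. The cubes of $\mathcal P_j$ containing a point $x$ have distinct values of $\lfloor2^j\tau\rfloor$. So there are at most $1+2^j\sum_{x\in P\subset R}\tilde\gamma_P$ of them, and (3.5) yields
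$$\sum_{P\in\mathcal P_j}|P|\lesssim2^j|R|.$$
Grouping cubes according to $\pi_0Q$ and using (3.6), we get $\sum_Qz_Q(A_{\pi_0Q})^2\lesssim|R|$. Grouping according to $\pi_{j+1}Q$, we get
$$\sum_{Q\subset R}|z_Q(A_{\pi_{j+1}Q})-z_Q(A_{\pi_jQ})|^2\lesssim\sum_{P\in\mathcal P_{j+1}}[A_P-A_{\pi_jP}]_P^2|P|\lesssim4^{-j}2^j|R|.$$
Telescope in $j$ and apply Minkowski's inequality. ∎

*Proof of Theorem 1.* Take a smooth partition of unity $\sum\eta_k(t)=1$ on $(0,\infty)$, with $\eta_k\ge0$ supported in $(2^{k-1},2^{k+1})$ and $|\eta_k'|\lesssim2^{-k}$. Put $Y=\sum\eta_kY^{A_k}$ and $Z=e-\mathcal D_AY$. On $I_Q$, $Q\in\mathbb D_k$,
$$Z=\sum_{i=k}^{k+1}\eta_i\big(Z^{A_i}+(\mathcal D_{A_i}-\mathcal D_A)Y^{A_i}\big)-\eta_k'\,\overline A^{\,T}(Y^{A_k}-Y^{A_{k+1}}).$$
There $|A-A_i|\le\varrho_Q+\tilde\gamma_Q$ for $i=k,k+1$. So Lemma 3.1 gives
$$\beta_Q:=|Q|^{-1/2}\|Z\|_{I_Q}\lesssim|Q|^{-1/2}z_Q(A_Q)+\varrho_Q+\tilde\gamma_Q .$$
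By Lemma 3.2, (H) and (3.5), which also shows that $\tilde\gamma$ is bounded, $\beta$ is Carleson.

Let $c$ be finitely supported and $h=\mathcal Ec$. Applying (3.1) to $\Phi=hY$, we find
$$\Big|\iint(\nabla U\cdot e)\,h\Big|\lesssim\iint|\nabla U|\big(|Y||\nabla h|+|Z||h|\big).$$
By Cauchy–Schwarz on each $I_Q$, together with (2.2) and (3.2), the right side is $\lesssim\Sigma(c)$. Lemma 2.1 finishes the proof. ∎

## 4. Standard facts about elliptic measure

From now on $A$ is real, $m=1$ and $n\ge2$. Write $\langle F\rangle_E$ and $\langle F\rangle^\omega_E$ for means over $E\subset\partial\Omega$ with respect to $\sigma$ and $\omega$.

The elliptic measures $\omega^X$ are probability measures, and $u_f(X)=\int f\,d\omega^X$ is continuous on $\overline\Omega$. For smooth data, $\nabla u_f\in L^2(\Omega)$. Let $G(X,Y)$ be the Green function. We denote by $G$ and $\omega$ the Green function and elliptic measure with pole at infinity. They are limits of $G(X_j,\cdot)/G(X_j,X_0)$ and $\omega^{X_j}/G(X_j,X_0)$ as $X_j\to\infty$, as in [KT].

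Facts (E1)–(E3) are the usual consequences of boundary Hölder continuity, Caccioppoli's inequality, the Caffarelli–Fabes–Mortola–Salsa estimate and the change of pole formula. See [CFMS, JK], and [CHMT, AHMT] for the present generality. The exponent $\alpha\in(0,1)$ depends only on the geometry and ellipticity.

**(E1)** The measure $\omega$ is doubling, and $\omega(\Delta(x,R))\gtrsim(R/r)^{n-1+\alpha}\omega(\Delta(x,r))$ for $r\le R$. For $\Phi\in C_c^\infty(\mathbb R^{n+1})$,
$$-\int_\Omega A^T\nabla G\cdot\nabla\Phi=\int\Phi\,d\omega .$$
With $\theta_Q=\omega(Q)/\sigma(Q)$, we have $G\approx\ell(Q)\theta_Q$ on $W_Q$, and
$$\|\nabla G\|_{L^2(\Omega\cap B(x_Q,K\ell(Q)))}\lesssim\ell(Q)^{(n+1)/2}\theta_Q .$$

**(E2)** If $f\ge0$, $x\in Q$ and $X\in W_Q$, then
$$\langle f\rangle^\omega_{\Delta(x,\ell(Q))}\lesssim\int f\,d\omega^X\lesssim\sum_{i\ge0}2^{-i\alpha}\langle f\rangle^\omega_{\Delta(x,2^i\ell(Q))}.$$

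**(E3)** If $Q\subset R$ and $Y\in W_Q$, then $G(X_R,Y)\gtrsim\ell(Q)^{1-n}\omega(Q)/\omega(R)$.

We also use the following known facts [DJK, CHMT, FP].

**(E4)** The condition $\omega\in A_\infty$ means that $d\omega=w\,d\sigma$ with $w$ in some reverse Hölder class $RH_q$, $q>1$. It holds if there is $\epsilon\in(0,1)$ such that, for all surface balls $\Delta$ and Borel sets $E\subset\Delta$,
$$\omega(E)\le\epsilon\,\omega(\Delta)\ \Longrightarrow\ \sigma(E)\le(1-\epsilon)\sigma(\Delta).$$
The property $(D)_p$ is equivalent to $d\omega=w\,d\sigma$ with $w\in RH_{p'}$. If $\omega\in A_\infty$, then $\|Su_f\|_p\lesssim\|Nu_f\|_p$ for $1<p<\infty$.

Finally, $\Omega$ has locally finite perimeter. So there is a field $\nu$ on $\partial\Omega$ with $|\nu|\le1$ and
$$\int_\Omega\nabla\Phi=\int\Phi\,\nu\,d\sigma,\qquad\Phi\in C_c^\infty(\mathbb R^{n+1}).\tag{4.1}$$

## 5. $A_\infty$ implies (B)

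We show that the pairing of $h\nabla U$ with a divergence-free field depends, up to acceptable errors, only on the boundary flux of that field. We then compare a constant field with $A^T\nabla G$.

### 5.1. A flux lemma

Choose $0\le\chi_Q\in C_c^\infty(B(x_Q,C\ell(Q)))$ with $|\nabla\chi_Q|\lesssim1/\ell(Q)$. We require that $\chi_k=\sum_{Q\in\mathbb D_k}\chi_Q$ be at most $1$, and equal to $1$ within distance $2^k$ of $\partial\Omega$. For $F$ defined in $\Omega$ set
$$F^{(k)}=(1-\chi_k)F+\sum_{Q\in\mathbb D_k}F_Q\chi_Q .$$
This function is smooth near $\partial\Omega$.

For $U\in W^{1,2}_{\rm loc}(\Omega)$ and $Q\in\mathbb D_k$, let $d_Q=(U^{(k)}-U^{(k+1)})|_Q$. It is unchanged when a constant is subtracted from $U$. So (2.1) gives
$$\|d_Q\|_\infty+\ell(Q)\operatorname{Lip}d_Q\lesssim a_Q(U).\tag{5.1}$$

**Lemma 5.1.** *Let $H$ be a field that is square integrable on bounded subsets of $\Omega$. Let $\mu$ be a signed Radon measure on $\partial\Omega$ with $\int_\Omega H\cdot\nabla\Phi=\int\Phi\,d\mu$ for all $\Phi\in C_c^\infty(\mathbb R^{n+1})$. Put $V_Q=\Omega\cap B(x_Q,K\ell(Q))$. Then for finitely supported $c$,*
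$$\Big|\int_\Omega(H\cdot\nabla U)\,\mathcal Ec-\sum_Qc_Q\int_Qd_Q\,d\mu\Big|\lesssim\sum_Q\Big(\ell(Q)^{\frac{n-1}2}\|H\|_{L^2(V_Q)}+|\mu|(Q)\Big)a_Q(U)\,o_Q(c).$$

*Proof.* Let $h=\mathcal Ec\in C_c^\infty(\Omega)$ and $J_k=\int_\Omega(H\cdot\nabla U^{(k)})h^{(k)}$. For very negative $k$ we have $J_k=\int(H\cdot\nabla U)h$. For large $k$ we have $h^{(k)}=0$.

The function $(U^{(k)}-U^{(k+1)})h^{(k+1)}$ is the sum of a $C_c^\infty(\mathbb R^{n+1})$ function and a $W^{1,2}$ function with compact support in $\Omega$. It may therefore be used as $\Phi$. This gives
$$\begin{aligned}J_k-J_{k+1}={}&\int_\Omega(H\cdot\nabla U^{(k)})(h^{(k)}-h^{(k+1)})-\int_\Omega(H\cdot\nabla h^{(k+1)})(U^{(k)}-U^{(k+1)})\\&+\sum_{Q\in\mathbb D_k}\int_Qd_Q\,h^{(k+1)}d\mu .\end{aligned}$$
The first two integrands are supported in $\bigcup_{Q\in\mathbb D_k}V_Q$. Fix $Q\in\mathbb D_k$ and $i\in\{k,k+1\}$. Since $1-\chi_i$ vanishes where $\delta\le2^i$, (2.1) and (2.2) give
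$$\|U^{(i)}-U_Q\|_{L^2(V_Q)}+\ell(Q)\|\nabla U^{(i)}\|_{L^2(V_Q)}\lesssim\ell(Q)^{(n+1)/2}a_Q(U),$$
$$|h^{(i)}-c_Q|+\ell(Q)|\nabla h^{(i)}|\lesssim o_Q(c)\quad\text{on }\overline{V_Q}.$$
These estimates bound the first two integrals by the $H$-terms in the statement. By (5.1), replacing $h^{(k+1)}$ by $c_Q$ in the last integral costs $O(|\mu|(Q)a_Q(U)o_Q(c))$. Sum over $k$. ∎

### 5.2. Weak oscillation of a weight

For $F\in L^1_{\rm loc}(\sigma)$ define the seminorm
$$\xi_Q(F)=\max_{Q'\sim Q}\ \sup\Big\{\big|\langle(F-\langle F\rangle_Q)\varphi\rangle_{Q'}\big|:\ \|\varphi\|_\infty+\ell(Q)\operatorname{Lip}\varphi\le1\Big\}.$$
Taking $\varphi=1$ shows that $|\langle F\rangle_{Q'}-\langle F\rangle_Q|\le\xi_Q(F)$ for $Q'\sim Q$. The next lemma is a variant of the Carleson condition for $A_\infty$ weights in [FKP].

**Lemma 5.2.** *If $w\in A_\infty(\sigma)$, then $\xi_Q(w)/\langle w\rangle_Q$ is Carleson. If $g$ is real and $|g|\le1$, then $\xi_Q(g)$ is Carleson.*

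*Proof.* The second claim follows from the first with $w=2+g$. Let $\mathcal GF=(\sum_Q\xi_Q(F)^21_Q)^{1/2}$.

*Step 1: $\mathcal G$ is bounded on $L^2$.* Expand $F=\sum F_j$ in martingale differences, where $F_j$ is constant on the cubes of $\mathbb D_j$ and has mean zero on those of $\mathbb D_{j+1}$. We claim that for some $\epsilon>0$,
$$\sum_{Q\in\mathbb D_k}\xi_Q(F_j)^2\sigma(Q)\lesssim2^{-\epsilon|j-k|}\|F_j\|_2^2 .$$
This is clear if $|j-k|\le C$. If $j<k-C$, cancellation gives $\xi_Q(F_j)\lesssim2^{j-k}\max_{Q'\sim Q}\langle|F_j|\rangle_{Q'}$. If $j>k+C$, a pair $Q'\sim Q$ contributes only when $Q$ and $Q'$ lie in different cubes of $\mathbb D_j$. Each then lies within $O(2^k)$ of the complement of its ancestor in $\mathbb D_j$, and the thin boundary property gives the factor $2^{-\eta(j-k)}$. The claim and Schur's test give the $L^2$ bound.

*Step 2: $\mathcal G$ is of weak type $(1,1)$.* Let $F_P$ be supported in a cube $P$ and have mean zero. Suppose that $x\in Q$, $\operatorname{dist}(x,P)>C\ell(P)$ and $\xi_Q(F_P)\ne0$. If $C$ is large, then $\ell(P)\le\ell(Q)/K$, and
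$$\xi_Q(F_P)\sigma(Q)\lesssim\frac{\ell(P)}{\ell(Q)}\|F_P\|_1 .$$
There are boundedly many such $Q$ in each generation. So the integral of $\mathcal GF_P$ over $\{\operatorname{dist}(\cdot,P)>C\ell(P)\}$ is $\lesssim\|F_P\|_1$. The Calderón–Zygmund decomposition now applies.

*Step 3.* Fix $R$. For $Q\subset R$, the number $\xi_Q(w)$ depends only on $w$ in $\Delta(x_R,C\ell(R))$. By Step 2 and doubling,
$$\sum_{Q\subset R}\xi_Q(w)^21_Q\le s^2\langle w\rangle_R^2$$
outside a set of measure $O(\sigma(R)/s)$. The union $E$ of the cubes $Q\subset R$ with $\langle w\rangle_Q<\langle w\rangle_R/s$ satisfies $w(E)\le w(R)/s$. By $A_\infty$, $\sigma(E)\le\sigma(R)/4$ for large $s$. So for a large fixed $s$, the numbers $\beta_Q=\xi_Q(w)/\langle w\rangle_Q$ satisfy $\sum_{Q\subset R}\beta_Q^21_Q\le s^4$ on at least half of $R$.

The maximal cubes $P\subset R$ with $\sum_{P\subset Q\subset R}\beta_Q^2>s^4$ therefore cover at most half of $R$. The cubes contained in no such $P$ contribute at most $s^4\sigma(R)$ to $\sum\beta_Q^2\sigma(Q)$. Iterating inside each $P$ gives the bound $2s^4\sigma(R)$. ∎

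### 5.3. Proof of (a)$\Rightarrow$(b)

Let $d\omega=w\,d\sigma$, so that $\theta_Q=\langle w\rangle_Q$. Let $LU=0$, fix a coordinate $j$, and put $g=\nu_j$. By Lemma 5.2, the sequence
$$\beta_Q=\xi_Q(g)+\xi_Q(w)/\theta_Q$$
is Carleson. Let $c$ be finitely supported. By (4.1) and Lemma 5.1 with $H=e_j$,
$$\int_\Omega\partial_jU\,\mathcal Ec=\sum_Qc_Q\int_Qd_Q\,g\,d\sigma+O(\Sigma(c)).\tag{5.2}$$

Put $c'_Q=c_Q\langle g\rangle_Q/\theta_Q$. Then
$$c_Q\int_Qd_Qg\,d\sigma-c'_Q\int_Qd_Q\,d\omega=c_Q\int_Qd_Q\Big[(g-\langle g\rangle_Q)-\frac{\langle g\rangle_Q}{\theta_Q}(w-\theta_Q)\Big]d\sigma .$$
By (5.1) this is $O(|c_Q|\beta_Qa_Q(U)\sigma(Q))$. So we may replace the sum in (5.2) by $\sum c'_Q\int_Qd_Q\,d\omega$.

For $Q'\sim Q$ we have $\theta_{Q'}\approx\theta_Q$ and
$$|\langle g\rangle_{Q'}-\langle g\rangle_Q|+|\theta_{Q'}/\theta_Q-1|\le\beta_Q .$$
Hence $\theta_Q\,o_Q(c')\lesssim o_Q(c)+\beta_Q|c_Q|$, and so
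$$\sum_Q\omega(Q)a_Q(U)o_Q(c')\lesssim\Sigma(c).\tag{5.3}$$
Apply Lemma 5.1 with $H=-A^T\nabla G$ and $\mu=\omega$. By (E1) and (5.3),
$$\sum_Qc'_Q\int_Qd_Q\,d\omega=-\int_\Omega(A\nabla U\cdot\nabla G)\,\mathcal Ec'+O(\Sigma(c)).$$
Testing $LU=0$ against $G\,\mathcal Ec'$ turns the main term into $\int_\Omega G\,A\nabla U\cdot\nabla\mathcal Ec'$. This is $O(\Sigma(c))$ by (E1), (2.2) and (5.3). Thus (2.4) holds, and Lemma 2.1 gives (B). ∎

The implication (b)$\Rightarrow$(c) is Hölder's inequality.

## 6. The converse statements

When $A_\infty$ fails, we construct boundary data that are close to a large number $\lambda$ on most of a ball, although the square function of the solution has size only $\sqrt\lambda$.

The first lemma is classical (compare [JK]). We recall its proof.

**Lemma 6.1.** *Let $f\in C_c(\partial\Omega)$ with $\|f\|_{BMO(\omega)}\lesssim1$, and let $u=u_f$. Then for all $X\in\Omega$, $R\in\mathbb D$ and $1\le q<\infty$,*
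$$\int|f-u(X)|^2d\omega^X\lesssim1,\qquad\int_R\Big(\sum_{Q\subset R}a_Q(u)^21_Q\Big)^qd\omega\lesssim_q\omega(R).$$

*Proof.* We may assume that $f$ is real. The first bound follows from (E2) and the John–Nirenberg inequality. The function $u_{f^2}-u^2$ is a nonnegative supersolution with $L(u_{f^2}-u^2)=2A\nabla u\cdot\nabla u$. It therefore dominates the corresponding Green potential:
$$\int_\Omega G(X_R,Y)|\nabla u(Y)|^2dY\lesssim\int|f-u(X_R)|^2d\omega^{X_R}\lesssim1 .$$
By (E3), $\sum_{Q\subset R}a_Q(u)^2\omega(Q)\lesssim\omega(R)$. This is the case $q=1$. The John–Nirenberg inequality for Carleson sequences gives the other $q$. ∎

All our estimates are invariant under translations, dilations and multiplication of $\omega$ by a constant. So any given surface ball may be normalized to be $\Delta=\Delta(0,1)$ with $\omega(\Delta)=1$.

**Lemma 6.2.** *Suppose $\omega\notin A_\infty$, and let $\lambda\ge1$ be an integer. There is a surface ball, which we normalize as above, and there are real smooth data $\phi$ with*
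$$\|\phi\|_{BMO(\omega)}+\int|\phi|\,d\omega\lesssim1,\qquad\int_\Delta|\phi-\lambda|\,d\sigma\le1,\tag{6.1}$$
*having the following property. If $f=\vartheta\circ\phi$, where $\vartheta:\mathbb R\to\mathbb C$ is $1$-Lipschitz and $\vartheta(0)=0$, then*
$$\|Su_f\|_{L^q(7\Delta,\sigma)}\lesssim_q\sqrt\lambda\quad\text{for all }q<\infty,\tag{6.2}$$
$$Su_f(x)+Nu_f(x)\lesssim|x|^{-(n-1+\alpha)}\quad\text{for }|x|\ge7.\tag{6.3}$$
*The implicit constants do not depend on $\lambda$.*

*Proof.* **Step 1: the data.** Let $\epsilon>0$ be small in terms of $\lambda$. By (E4) there are a ball $\Delta$, which we normalize, and a set $E\subset\Delta$ with $\omega(E)\le\epsilon$ and $\sigma(\Delta\setminus E)\lesssim\epsilon$. Define
$$\mathcal M(x)=\sup_{\Delta'\ni x}\frac{\sigma(\Delta'\cap10\Delta)}{\omega(\Delta')},\qquad O_j=\{\mathcal M>2^j\},\qquad b=\min(\lambda,\log_2^+\mathcal M).$$
(Logarithms of maximal functions also serve as boundary data in [DKP].) The sets $O_j$ are open, and $\omega(O_j)\lesssim2^{-j}$ by the weak type inequality. Hence $\int b\,d\omega\lesssim1$. By the Coifman–Rochberg theorem [CR], which holds for doubling measures, $\mathcal M^{1/2}$ is an $A_1(\omega)$ weight with a uniform constant. Hence $\|b\|_{BMO(\omega)}\lesssim1$.

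The $5r$-covering lemma and outer regularity give $\sigma(E\setminus O_\lambda)\lesssim2^\lambda\omega(E)$. Thus $\sigma(\Delta\setminus O_\lambda)\lesssim2^\lambda\epsilon$. Fix $\epsilon$ so that $\lambda\,\sigma(\Delta\setminus O_\lambda)\le1/2$.

Take $\zeta\in C_c^\infty(B(0,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$. For a small $\rho=2^k\le1$ put
$$b_\rho=\sum_{Q\in\mathbb D_k}\langle b\rangle_Q^\omega\,\chi_Q,\qquad\phi=\zeta b_\rho .$$
The means of $b$ on neighbouring cubes differ by $O(1)$. So on $\partial\Omega$ we have $0\le b_\rho\le\lambda$ and $\operatorname{Lip}b_\rho\lesssim1/\rho$, and also $\langle|b-b_\rho|\rangle^\omega_Q\lesssim1$ for $Q\in\mathbb D_k$. Hence $\|b_\rho\|_{BMO(\omega)}\lesssim1$. By doubling, $\int b_\rho\,d\omega\lesssim1$.

On a ball of radius $r\le1$ meeting $3\Delta$, the $\omega$-mean of $b_\rho$ is $O(\log(2/r))$. The mean oscillation of $\phi$ there is therefore $O(1+r\log(2/r))=O(1)$. Larger balls meeting $3\Delta$ have $\omega$-measure $\gtrsim1$, so the mean of $\phi$ on them is $O(1)$. This proves the first part of (6.1).

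As $\rho\to0$, $b_\rho\to\lambda$ pointwise on the open set $O_\lambda$. So the second part of (6.1) holds once $\rho$ is small.

Now let $f=\vartheta\circ\phi$, $u=u_f$ and $a_Q=a_Q(u)$. Then $f$ is supported in $3\Delta$, and $\|f\|_{BMO(\omega)}+\int|f|\,d\omega\lesssim1$. We take $K$ so large that $(Su)^2\lesssim\sum a_Q^21_Q$.

Fix $\ell_0=2^{k_0}\approx1$ such that the cubes of $\mathbb D_{k_0}$ have diameter at most $1$. Call $Q$ *local* if it is a descendant of, or equal to, a cube of $\mathbb D_{k_0}$ that meets $5\Delta$. Local cubes lie in $7\Delta$.

**Step 2: nonlocal cubes.** Let $Q\ni x$ be nonlocal, and put $R=1+|x|+\ell(Q)$. Either $\ell(Q)>\ell_0$ or $|x|\ge5$. So any ball $\Delta(x,2^i\ell(Q))$ that meets $3\Delta$ has radius $\gtrsim R$. By (E1) its $\omega$-measure is $\gtrsim R^{n-1+\alpha}$. Caccioppoli's inequality and (E2) give
$$a_Q+\sup_{W_Q}|u|\lesssim(\ell(Q)/R)^\alpha R^{-(n-1+\alpha)}.$$
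Summing over generations, the nonlocal cubes contribute $O((1+|x|)^{-(n-1+\alpha)})$ to $Su(x)$. This proves (6.3), and it reduces (6.2) to the local cubes.

**Step 3: layers.** Let $\Delta_Q^*=\Delta(x_Q,C_1\ell(Q))$, with $C_1$ a large geometric constant. For $0\le j\le\lambda$, let $\mathcal F_j$ consist of the local cubes for which $j$ is the least nonnegative integer with $\Delta_Q^*\not\subset O_j$. Let $\mathcal F_\infty$ consist of the remaining local cubes, namely those with $\Delta^*_Q\subset O_\lambda$. Put $g_j=\sum_{Q\in\mathcal F_j}a_Q^21_Q$.

Let $j\le\lambda$. If $Q\in\mathcal F_j$, then $\Delta_Q^*$ contains a point where $\mathcal M\le2^j$. So $\sigma(Q)\lesssim2^j\omega(Q)$. Each set $\{g_j>s\}$ is a disjoint union of cubes of $\mathcal F_j$, and therefore
$$\sigma\{g_j>s\}\lesssim2^j\,\omega\{g_j>s\}.$$
The maximal cubes $P$ of $\mathcal F_j$ lie in $O_{j-1}$ if $j\ge1$, and in $7\Delta$ if $j=0$. By Lemma 6.1, for $1\le q<\infty$,
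$$\int g_j^q\,d\sigma\lesssim2^j\int g_j^q\,d\omega\lesssim_q2^j\sum_P\omega(P)\lesssim1.\tag{6.4}$$

**Step 4: the remaining cubes.** Let $P$ be maximal in $\mathcal F_\infty$, and let $P^+=\{y\in\partial\Omega:\operatorname{dist}(y,P)\le\ell(P)\}$. If $\ell(P)\ge\rho$, then $b_\rho=\lambda$ on $P^+$, provided $C_1$ is large. If $\ell(P)<\rho$, then $\operatorname{Lip}b_\rho\lesssim1/\ell(P)$.

By doubling, $\ell(P)^d\lesssim\omega(P)\lesssim2^{-\lambda}$ for some fixed $d$. Hence $\lambda\lesssim1/\ell(P)$. So in both cases $\phi=\zeta b_\rho$, and with it $f$, has Lipschitz constant $O(1/\ell(P))$ on $P^+$.

For $x\in P$ it follows that
$$\langle|f-f(x)|\rangle^\omega_{\Delta(x,r)}\lesssim(r/\ell(P))^{\alpha/2}\quad\text{for all }r>0.$$
For $r\le\ell(P)$ this comes from the Lipschitz bound. For $r>\ell(P)$ the BMO bound gives $O(1+\log(r/\ell(P)))$, which suffices. By (E2) and Caccioppoli's inequality, $a_Q\lesssim(\ell(Q)/\ell(P))^{\alpha/2}$ for $Q\subset P$. Thus $g_\infty\lesssim1$.

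Together with (6.4), this gives $\|g_0+\dots+g_\lambda+g_\infty\|_{L^q(\sigma)}\lesssim_q\lambda$, which proves (6.2). ∎

If $p\ge n/(n-1)$, then $p(n-1+\alpha)>n$. So the right side of (6.3) is in $L^p(\partial\Omega\setminus7\Delta)$. This is the only use of the restriction on $p$.

*Proof of Theorem 4.* If $\omega\notin A_\infty$, Lemma 6.2 gives $\|\phi\|_p\gtrsim\lambda$ for large $\lambda$, while $\|Su_\phi\|_p\lesssim\sqrt\lambda$. This contradicts the hypothesis. ∎

### A test field

Now let $\Omega$ be chord-arc and let $\Delta$ be normalized. Choose balls $B(X^\pm,2c)\subset B(0,1)$ with $c\approx1$, the one centred at $X^+$ inside $\Omega$ and the other outside. Fix $0\le\psi\in C_c^\infty(B(0,c))$ with integral $1$. Put $\psi^\pm=\psi(\cdot-X^\pm)$ and
$$\Psi(X)=(X^--X^+)\int_0^1\psi\big(X-X^+-\tau(X^--X^+)\big)\,d\tau .$$
Then $\Psi\in C_c^\infty(B(0,1))$, $\ \|\Psi\|_{C^1}\lesssim1$ and $\operatorname{div}\Psi=\psi^+-\psi^-$.

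If $F\in C(\overline\Omega)\cap W^{1,2}(\Omega\cap B(0,2))$ agrees on $\partial\Omega$ with a smooth function $F_0$, then
$$\int_\Omega\nabla F\cdot\Psi=\int_\Delta F\,\Psi\cdot\nu\,d\sigma-\int_\Omega F\psi^+.\tag{6.5}$$
Indeed, (4.1) applies to $F_0\Psi$, and $(F-F_0)\Psi\in W_0^{1,2}(\Omega)$. Taking $F=1$ shows that $\int_\Delta\Psi\cdot\nu\,d\sigma=1$.

### Proof of (c)$\Rightarrow$(a) in Theorem 2

By taking real and imaginary parts, (c) extends to complex $f$ and $v$. Suppose $\omega\notin A_\infty$. Take $\phi$ from Lemma 6.2 with $\lambda$ large, and put
$$s=\sqrt\lambda,\qquad f=e^{i\phi/s}-1,\qquad U=u_f,\qquad z=u_\phi .$$
Apply Lemma 6.2 with $\vartheta(y)=s(e^{iy/s}-1)$, and note that $|U|\le2$. This gives
$$\|U\|_{*,p}\lesssim1,\qquad\|SU\|_{L^{p'}(C\Delta)}\lesssim1\quad\text{for each fixed }C.$$

We have $1+U(X)=\int e^{i\phi/s}d\omega^X$. By Lemma 6.1, for large $\lambda$,
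$$\big|(1+U(X))e^{-iz(X)/s}-1\big|\le\frac1s\int|\phi-z(X)|\,d\omega^X\le\frac Cs\le\frac12 .$$
So $|1+U|\ge1/2$. With the principal branch of the logarithm,
$$F=iz/s+\operatorname{Log}\big((1+U)e^{-iz/s}\big)$$
is a continuous logarithm of $1+U$ on $\overline\Omega$. It equals $i\phi/s$ on $\partial\Omega$. By (E2) and (6.1), $|F|\lesssim1/s$ on the support of $\psi^+$.

Let $v=\Psi/(1+U)$. It is supported in $B(0,1)$, with $|v|\lesssim1$ and $|\nabla v|\lesssim1+|\nabla U|$. So $Sv+Nv\lesssim(1+SU)1_{C\Delta}$, and $\|v\|_{*,p'}\lesssim1$. Thus (c) gives $|\mathcal I(U,v)|\lesssim1$.

On the other hand, (6.5) and (6.1) give
$$\mathcal I(U,v)=\int_\Omega\nabla F\cdot\Psi=\frac is\int_\Delta\phi\,\Psi\cdot\nu\,d\sigma+O(1/s)=i\sqrt\lambda+O(1/s).$$
This is a contradiction for large $\lambda$. ∎

### Proof of Corollary 3

If $(D)_p$ holds, then $\omega\in A_\infty$ and $\|Su_f\|_p\lesssim\|f\|_p$ by (E4). The estimate then follows from (B).

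Conversely, assume the estimate, and normalize an arbitrary surface ball $\Delta$. Since $\|\Psi\|_{*,p'}\lesssim1$, (E2) and (6.5) give, for smooth data $f\ge0$,
$$\int_\Delta f\,d\omega\lesssim\int_\Omega u_f\,\psi^+=\int_\Delta f\,\Psi\cdot\nu\,d\sigma-\mathcal I(u_f,\Psi)\lesssim\|f\|_p .$$
By duality, $d\omega=w\,d\sigma$ on $\Delta$, with $\|w\|_{L^{p'}(\Delta)}\lesssim1=\omega(\Delta)$. Hence $w\in RH_{p'}$, which is $(D)_p$. ∎
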